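\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\def\R{\mathbb R}\def\Cc{\mathcal C}\def\Lc{\mathcal L}
\def\Nc{\mathcal N}\def\Tc{\mathcal T}\def\eps{\varepsilon}
\def\ov{\overline}\def\1{\mathbf 1}
\newcommand{\Step}[1]{\par\smallskip\noindent{\bf Step #1:}}

\title{Convexity and corners of the no-transaction region\\
for small transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the problem of optimal investment in $d$ stocks with small proportional
transaction costs, the first order no-transaction region is determined by an
eigenvalue problem with a polyhedral gradient constraint. We prove that, when
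trades are reversible, this region is convex only if the problem splits into
$d$ one-dimensional problems. In particular it is never convex when direct
transfers between stocks are useful, nor when correlated stocks are traded
against cash. We also prove the regularity of the free boundary near every
simple nondegenerate vertex. There the region is a $C^{1,\gamma}$ image of an
orthant, and its tangent cone depends only on the active trading directions.
Both results hold in all dimensions, with no smallness condition on the
correlations.
\end{abstract}

\section{Introduction}

An investor who pays proportional transaction costs does not trade while the
portfolio lies in a certain no-transaction region. With one stock this region
is described by an interval, see Davis \& Norman \cite{dn} and Shreve \& Soner
\cite{shs}. With several stocks and small costs, Possama\"i, Soner \& Touzi
\cite{pst}, extending \cite{st}, showed that the leading correction to the
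Merton value is governed by a first corrector equation. This is an eigenvalue
problem of singular ergodic control, of the type studied by Hynd \cite{hynd}.
The set $\Omega$ on which its gradient constraint is slack is the first order
no-transaction region. The regularity of $\partial\Omega$ is left open in
\cite{pst}. The numerical experiments of that paper show a parallelogram when
correlated stocks are traded against cash, and suggest that $\Omega$ is not
convex when all transfers are allowed.

The region is a box for uncorrelated stocks traded against cash, as in Liu
\cite{liu}. Otherwise its shape is known mostly from computations such as
\cite{mk}. That it need not be convex in discrete time goes back to Abrams \&
Karmarkar \cite{ak}. Free boundary regularity was proved by Soner \& Shreve
\cite{ss} for a smooth constraint in the plane, and by Williams, Chow \&
Menaldi \cite{wcm} away from the corners, where several constraints bind. Chen
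\& Dai \cite{cd} showed that the no-transaction region has distinct corners.
For two stocks, Chen, Dai, Jiang \& Qin \cite{cdjq} found that the boundaries
meet orthogonally at leading order in a small correlation expansion. The
closest work is that of Chen \& Qian \cite{cq} on the long-run problem with
exponential utility. They prove that the free boundary is Lipschitz away from
the corners, and up to the corners when $d=2$. Corners in higher dimensions
are not covered by their argument.

We address both questions raised by \cite{pst}. Theorem \ref{t.convex} shows
that convexity forces the problem to split. This proves the loss of convexity
seen in \cite{pst}, for every dimension and every covariance matrix. It also
shows that the parallelograms seen there are never exact. Theorem
\ref{t.corner} describes the free boundary near a simple nondegenerate vertex,
including all the edges issued from it. The faces are $C^{1,\gamma}$, and
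wherever two of them meet, each is tangent to the trading direction of the
other.

The main difficulty is that the derivatives of the corrector solve a coupled
system of obstacle problems, which in general has no comparison principle.
We use instead two scalar quantities built from the Hessian $M$. The entry
$M_{ii}$ is a subsolution of the linearized equation, and $1/(M^{-1})_{ii}$ is
a supersolution. A maximum principle shows that they are comparable. A
boundary Harnack argument then shows that their ratio tends to one, so that
the system decouples at small scales. We borrow the penalization of Evans
\cite{ev}, the relaxed limits of Barles \& Perthame \cite{bp}, and a barrier
argument familiar from the obstacle problem \cite{psu} and from \cite{ds}.

Our results concern the corrector equation, not the problem with costs of fixed
size. We do not prove regularity at degenerate or non-simple vertices, nor,
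for $d\ge3$, on edges far from the vertices.

Section \ref{s.setting} recalls the corrector equation and Section
\ref{s.main} states the results. The estimates common to both proofs are
derived in Section \ref{s.hess}. Convexity is treated in Section
\ref{s.convex} and corners in Section \ref{s.corner}.

\medskip\noindent{\bf Notations:} $(e_1,\dots,e_d)$ is the canonical basis of
$\R^d$, and $e_0:=0$. We write $M(\xi,\zeta):=\xi\cdot M\zeta$. The open cube
of center $x$ and side $2s$ is $\Box_s(x)$, and $\Box_s:=\Box_s(0)$. For a ball
$B$, $tB$ is the concentric ball with $t$ times the radius. The positive
constants $c,C$ may change from line to line.

\section{The general setting}\label{s.setting}

\subsection{The first corrector equation}

Let $d\ge2$, let $A,Q$ be symmetric positive definite matrices, and set
$Lw:=\frac12{\rm Tr}[AD^2w]$ and $f(x):=\frac12Q(x,x)$. Given finitely many
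\emph{trading directions} $n_i\in\R^d$ and costs $\lambda_i>0$, we consider
\begin{equation}\label{corrector}
\max\Big\{a-f-Lw,\ \max_i\,(n_i\cdot Dw-\lambda_i)\Big\}=0\quad\text{in }\R^d.
\end{equation}
We assume that $\Cc:=\{p:n_i\cdot p\le\lambda_i\text{ for all }i\}$ is bounded
and that redundant constraints have been discarded. In \cite{pst}, $Q$ is the
covariance matrix of the returns and $A=\bar\alpha\bar\alpha^{\rm T}$. The
transfer from asset $i$ to asset $j$ has direction $e_i-e_j$ and cost
$\lambda^{i,j}$, the index $0$ standing for cash.

A \emph{corrector} is a convex function $w$ with bounded Hessian, which solves
\eqref{corrector} almost everywhere for some $a\in\R$, and satisfies
$w(x)/\max_{p\in\Cc}p\cdot x\to1$ as $|x|\to\infty$. For existence we refer to
\cite[Theorem 3.2]{pst}; no other assertion of that theorem is used. We fix any
corrector, normalized by $w\ge0$, and put
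\[
u_i:=\lambda_i-n_i\cdot Dw\ge0,\qquad Z_i:=\{u_i=0\},\qquad
\Omega:=\R^d\setminus\textstyle\bigcup_iZ_i,\qquad M:=D^2w.
\]
The constraint $i$ is \emph{active} on $Z_i$. In $\Omega$, the function $w$ is
smooth and
\begin{equation}\label{inside}
Lw=a-f,\qquad Lu_i=Q(n_i,x),\qquad LM=-Q.
\end{equation}

\subsection{Elementary properties}

For $p\in\Cc$, let $N(p)$ be the cone generated by the $n_i$ with
$n_i\cdot p=\lambda_i$, and let $S(p):=\ov\Omega\cap\{Dw=p\}$.

\begin{Lemma}\label{l.basic}
{\rm(i)} $\Omega\subset\{f\le a\}$, $M>0$ in $\Omega$, and
$Dw:\Omega\to{\rm int}\,\Cc$ is a diffeomorphism.

{\rm(ii)} $S(p)\ne\emptyset$ and $\{Dw=p\}={\rm conv}\,S(p)+N(p)$. In
particular, $Dw(x+tn_i)=Dw(x)$ for $x\in Z_i$ and $t\ge0$.

{\rm(iii)} If $p$ is a vertex of $\Cc$, then $\{Dw=p\}\cap\{f\le a\}$ is a
single point $z$. Moreover $S(p)=\{z\}$ and $f(z)=a$.
\end{Lemma}

\begin{proof}
(i) The inclusion follows from $Lw\ge0$. For $\xi\neq0$, the function
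$M(\xi,\xi)\ge0$ is a strict supersolution in $\Omega$, hence positive. By the
growth condition every interior $p$ is a value of $Dw$, and it is taken only
once because $M>0$.

(ii) By (i) the conjugate $w^*$ is Lipschitz on its domain $\Cc$. Its
subdifferential at $p$ is $\{Dw=p\}$. By \cite[Theorem 25.6]{ro}, this is the
sum of the normal cone $N(p)$ and of the closed convex hull of the limits of
$Dw^*$ at $p$. These limits form the compact set $S(p)$.

(iii) The convex set $\{Dw=p\}$ has interior points, at which $M=0$. Hence
$f\ge a$ on it, and we conclude by the strict convexity of $f$.
\end{proof}

\section{The main results}\label{s.main}

\subsection{Convexity}

Trades are \emph{reversible} if each $-n_i$ is a positive multiple of some
$n_j$. The two costs may differ.

\begin{Theorem}[Convexity forces splitting]\label{t.convex}
Suppose that $\Omega$ is convex.

{\rm(i)} No trading direction is a nonnegative combination of the others.

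{\rm(ii)} If trades are reversible, then the trading directions are, up to
positive factors, $\pm n_1,\dots,\pm n_d$ for a basis $(n_i)$ with
$Q(n_i,n_j)=0$ for all $i\ne j$. The region $\Omega$ is a parallelepiped with
edges parallel to this basis.
\end{Theorem}

The proof is reported in Section \ref{s.convex}. Conversely, if the directions
are as in (ii), then for any $A$ the sum of the one-dimensional correctors of
\cite{st} is a corrector, and its region is a parallelepiped.

\begin{Corollary}
In the model of \cite{pst}, $\Omega$ is not convex in the following cases.

{\rm(a)} All transfers are allowed, and
$\lambda^{i,k}<\lambda^{i,j}+\lambda^{j,k}$ for distinct $i,j,k$.

{\rm(b)} Stocks are traded only against cash, and two of them are correlated.
\end{Corollary}

\begin{proof}
In case (a) every transfer is cheaper than any indirect route, so no constraint
is redundant, and $e_1-e_2$ is the sum of the directions $e_1$ and $-e_2$. In
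case (b) the directions are $\pm e_i$ and $Q$ is not diagonal.
\end{proof}

\subsection{Corners}

A vertex $p$ of $\Cc$ is \emph{simple} if exactly $d$ constraints, say
$1,\dots,d$, are active at $p$. All vertices are simple for generic costs. Let
$z$ be the point of Lemma \ref{l.basic}(iii), and $b_i:=Q(n_i,z)$. Since
$f\ge f(z)$ on $z+N(p)$, we have $b_i\ge0$. The vertex is \emph{nondegenerate}
if all the $b_i$ are positive. We use the coordinates $x$ in which a point is
written $z-\sum_ix_in_i$, and we express $A$ and $Q$ in these coordinates. We
denote by $\hat x_i$ the vector $x$ with its $i$-th entry removed.

\begin{Theorem}[Regularity at the corners]\label{t.corner}
Let $p$ be a simple nondegenerate vertex. There are $\gamma\in(0,1)$ and
$C^{1,\gamma}$ functions $g_1,\dots,g_d$ such that, near $x=0$,
\[
Z_i=\{x_i\le g_i(\hat x_i)\},\qquad
\Omega=\{x_i>g_i(\hat x_i)\text{ for all }i\}.
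\]
They satisfy $g_i(0)=0$, and $\partial_jg_i=0$ on $\partial Z_i\cap Z_j$ for
$j\ne i$. In particular $\Omega$ is locally a $C^{1,\gamma}$ image of an
orthant, with tangent cone $-N(p)$ at $z$. Moreover, up to an affine function,
\begin{equation}\label{expansion}
w=\sum_{i=1}^d\frac{b_i}{3A_{ii}}(x_i^+)^3+o(|x|^3).
\end{equation}
\end{Theorem}

Nondegeneracy can often be read off from the data.

\begin{Proposition}\label{p.nondeg}
Let $p$ be a simple vertex. If $Q(n_i,n_j)\ge0$ for all $j\le d$, then $b_i>0$.
\end{Proposition}

These two results are proved in Section \ref{s.corner}.

\begin{Example}
If stocks with nonnegative correlations are traded against cash, Theorem
\ref{t.corner} applies at the two corners where all stocks are sold or all are
bought.

In case (a) above, let $Q$ be a positive diagonal matrix plus a nonnegative
multiple of $\1\1^{\rm T}$, where $\1=(1,\dots,1)$. By the strict triangle
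inequality, no asset is both bought and sold at a vertex. Hence
$Q(n_i,n_j)\ge0$ for all active pairs, and the theorem applies at every simple
vertex, however strong the common correlation. For $d=2$, $Q=I_2$ and equal
costs, the six corners have angles $\pi/2,\pi/4,\pi/4,\pi/2,\pi/4,\pi/4$,
whatever the matrix $A$.
\end{Example}

\section{Estimates on the Hessian}\label{s.hess}

\subsection{Penalization}

Let $\beta$ be smooth, convex, zero on $(-\infty,0]$, positive on
$(0,\infty)$ and affine near $+\infty$. For $h>0$, let $\varrho_h$ be an even
mollifier and set
\[
H_h(p):=\sum_i\beta\big((n_i\cdot p-\lambda_i)/h\big),\qquad
\varphi:=f-a+w,\qquad \varphi_h:=f-a+w*\varrho_h.
\]
Then $cI_d\le D^2\varphi_h\le CI_d$. Let $w^h$ be the solution with quadratic
growth of
\begin{equation}\label{penal}
w^h-Lw^h+H_h(Dw^h)=\varphi_h.
\end{equation}
It is the value function of a discounted control problem with linear dynamics,
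bounded controls and convex cost \cite{fs}. Hence it is smooth, it is locally
bounded above uniformly in $h$, and $0\le D^2w^h\le CI_d$.

We check that $w^h\to w$. Since $w*\varrho_h-Ch^2$ is a subsolution of
\eqref{penal}, any limit point $\bar w$ satisfies $\bar w\ge w$. The equation
also gives $D\bar w\in\Cc$ and $\bar w-L\bar w\le\varphi$ in the viscosity
sense. For $\delta\in(0,1)$, the function $(1-\delta)\bar w-w$ attains its
maximum. At such a point $Dw=(1-\delta)D\bar w$, so the point lies in $\Omega$,
where $w-Lw=\varphi$. The maximum is therefore at most
$-\delta\varphi\le\delta a$, and $\bar w\le w$. The convergence holds in
$C^1_{loc}(\R^d)$, and in $C^\infty_{loc}(\Omega)$ by interior estimates.

We now use the letters $u_i$ and $M$ also for the \emph{families} built from
$w^h$. Sets such as $Z_i$ or $\{u_i>0\}$ always refer to the limit $w$. Let
$\beta_i',\beta_i''\ge0$ be the derivatives of $\beta(\cdot/h)$ at
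$n_i\cdot Dw^h-\lambda_i$. For small $h$ they vanish on any given compact
subset of $\{u_i>0\}$. The linearized operator is
\[
\Lc:=L-\sum_i\beta_i'\,n_i\cdot D.
\]
Differentiating \eqref{penal}, we get
\begin{align}
\Lc u_i&=n_i\cdot D(\varphi_h-w^h)\longrightarrow Q(n_i,x)
\quad\text{locally uniformly},\label{Lu}\\
\Lc M&=M-D^2\varphi_h+\sum_i\beta_i''\,(Mn_i)(Mn_i)^{\rm T}.\label{LM}
\end{align}
By \eqref{Lu} and the bound on $M$, the family $\Lc\theta(Dw^h)$ is locally
bounded for every $C^2$ function $\theta$. By \eqref{LM},
\begin{equation}\label{sub}
\Lc M(\xi,\xi)\ge-C|\xi|^2.
\end{equation}
Also $M>0$, because \eqref{LM} would give $\Lc M(\xi,\xi)<0$ at a zero of
$M(\xi,\xi)$.

Let $E$ be a subspace with $n_1\notin E$, and
$\psi:=\min\{M(\xi,\xi):\xi\in n_1+E\}$. If $\xi$ is the minimizer at some
point, then $M(\xi,\xi)$ touches $\psi$ from above there, and $M\xi\perp E$.
Hence \eqref{LM} yields
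\begin{equation}\label{super}
\Lc\psi\le\psi-c\quad\text{wherever $\beta_i''=0$ for all $n_i\notin E$.}
\end{equation}

\subsection{A maximum principle}

All our families $\Psi=(\Psi^h)$ are $C^2$ on compact sets for small $h$, and
converge in $C^2_{loc}(\Omega)$. We define the relaxed limit
$\Psi_*(x):=\liminf_{h\to0,\,y\to x}\Psi^h(y)$, and similarly $\Psi^*$. We
write $\Psi\succeq\Phi$, or $\Phi\preceq\Psi$, for $(\Psi-\Phi)_*\ge0$. In
$\Omega$ this is the usual inequality between the limits. On any open set, a
relaxed bound on an entry of $M$ gives the same bound a.e.\ for $D^2w$.

\begin{Lemma}\label{l.mp}
Let $O$ be open, possibly unbounded. Suppose that $\Psi_*$ is bounded below on
$\ov O$, that $\Psi\succeq0$ on $\partial O$, that $(\Lc\Psi)^*<\infty$ in $O$,
and that $\Lc\Psi\preceq-c<0$ on $O\cap\{f\le a\}$. Then $\Psi\succeq0$ in $O$.
The bound on $O\cap\{f\le a\}$ is only needed along sequences on which
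$\Psi^h$ has a negative limit.
\end{Lemma}

\begin{proof}
Since $t\beta'(t)\ge\beta(t)$, equation \eqref{penal} gives
$\Lc w^h\le w^h-\varphi_h-\sum_i\lambda_i\beta_i'$. It also gives
$H_h(Dw^h)\succeq f-a$, so that $\sum_i\beta_i'\to\infty$ locally uniformly on
$\{f>a\}$. Hence $\Lc w^h\preceq a$ everywhere, and $(\Lc w^h)^*=-\infty$ on
$\{f>a\}$.

If the conclusion fails, then for small $\delta>0$ the function
$\Psi_*+\delta w$ has a negative minimum on $\ov O$, attained on a compact
subset of $O$. Minimizing $\Psi^h+\delta w^h$ on a compact neighborhood of this
set, we find along a subsequence local minima $x^h\to x\in O$ with
$\Psi^h(x^h)\to\Psi_*(x)<0$. There $\Lc\Psi^h+\delta\Lc w^h\ge0$. This is
impossible if $f(x)>a$. If $f(x)\le a$, it is impossible once $\delta a<c$.
\end{proof}

From now on, relaxed inequalities involving $\Lc$ are asserted only on
$\{f\le a\}$. The finiteness required elsewhere will always follow from
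\eqref{Lu}--\eqref{super} and from the sign of the drift terms. We call $\Psi$ a
\emph{supersolution} if $\Lc\Psi\preceq0$ in this sense.

\begin{Lemma}\label{l.sqrt}
There is $K$ such that $M(n_i,n_i)\preceq K\sqrt{u_i}$ on $\R^d$ for all $i$.
Consequently $|Du_i|\le Cu_i^{1/4}$ a.e.
\end{Lemma}

\begin{proof}
For $\delta\in(0,1)$, let $\Theta:=\sqrt{u_i+\delta}$ and
$\Psi:=K\Theta-M(n_i,n_i)$. Where $\Psi<0$ we have
$|Du_i|=|Mn_i|\ge cK\Theta$. There, by \eqref{Lu} and \eqref{sub},
\[
\Lc\Psi\le K\Big(\frac{\Lc u_i}{2\Theta}-\frac{A(Du_i,Du_i)}{8\Theta^3}\Big)+C
\preceq\frac K\Theta\,(C-cK^2)+C.
\]
As $\Theta$ is bounded, the right side is at most $-1$ for a large $K$
independent of $\delta$. Apply Lemma \ref{l.mp} in $\R^d$ and let $\delta\to0$.
The last claim follows from $|Mn_i|^2\le CM(n_i,n_i)$.
\end{proof}

\section{Convexity}\label{s.convex}

\noindent{\bf Proof of Theorem \ref{t.convex}.} For $x\in\partial\Omega$, let
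$\Tc_x:=\bigcup_{r>0}(\Omega-x)/r$ be the open tangent cone, and let $E_x$ be
the span of the directions active at $x$.

\Step1 \emph{$Dw:\partial\Omega\to\partial\Cc$ is a homeomorphism.}
Since $\Omega$ is convex, Lemma \ref{l.basic}(ii) shows that all points near
$x\in\partial\Omega$ belong to $\ov\Omega+E_x$. Hence
\begin{equation}\label{transverse}
x\in\Omega+E_x,\qquad\text{and so}\qquad\Tc_x+E_x=\R^d.
\end{equation}
Only injectivity has to be proved. If it fails, some $S(p)$ contains a segment.
Take $x\ne y$ in its relative interior and let $m:=(x+y)/2$. These three points
have the same $\Tc$ and the same $E$. Along a sequence $r\to0$,
\[
r^{-2}\big(w(x+r\zeta)-w(x)-rp\cdot\zeta\big)\longrightarrow v_x(\zeta)
\quad\text{in }C^1_{loc},
\]
and likewise at $y$ and $m$. By Lemma \ref{l.sqrt},
$u_i(x+r\zeta)=O(r^{4/3})$ for the active $i$, so $v_x$ is invariant under $E$.
It solves $Lv_x=a-f(x)$ in $\Tc$, hence in $\R^d$ by \eqref{transverse}. By the
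convexity of $w$, the function $\Phi:=v_x+v_y-2v_m$ is nonnegative, and
$\Phi(0)=0$. But $L\Phi=2f(m)-f(x)-f(y)<0$, a contradiction.

\Step2 Let $F_i$ be the set of points of $\partial\Omega$ at which $i$ is the
only active constraint. Let $Y\subset\partial\Omega$ be the preimage of the
faces of $\Cc$ of dimension at most $d-3$. Finally, let
\[
U_i:=\{x\in\partial\Omega:\ x-tn_i\in\Omega\text{ for some }t>0\}.
\]
This set is open in $\partial\Omega$, and it is the graph of a concave function
over the projection of $\Omega$ along $n_i$. By \eqref{transverse} and Lemma
\ref{l.basic}(ii), $F_i\subset U_i$. We claim that
\begin{equation}\label{claim}
F_i=U_i\setminus Y.
\end{equation}
Suppose that this fails for $i=2$. By Step 1, $Y$ is closed and nowhere dense
in $\partial\Omega$, and $U_2\setminus Y$ is connected. Let $\pi$ be the
projection along $n_2$. Then $\pi(F_2)$ is a nonempty proper open subset of the
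connected open set $\pi(U_2\setminus Y)$. So there are a ball
$B=B_\rho(\bar x_0)\subset\pi(F_2)$ and a point
$z\in U_2\setminus(Y\cup F_2)$ with $\pi z\in\partial B$. Exactly two
constraints, say $1$ and $2$, are active at $z$, and their directions are
independent. Choose coordinates with $z=0$, $n_1=e_1$, $n_2=e_2$, and write
$\bar x=\pi x$.

\Step3 \emph{A lower bound for $M_{11}$.} Fix $\delta>0$ with
$-\delta e_2\in\Omega$. Shrink $B$, keeping $0$ on its boundary, so that the
closed base of the cylinder $O:=\{\bar x\in B,\ x_2>-\delta\}$ lies in
$\Omega$. Only the constraint $2$ can be active in $O$. Hence \eqref{super}
holds there for $\psi:=M_{11}-M_{12}^2/M_{22}$. Let
$\vartheta:=\epsilon(\rho^2-|\bar x-\bar x_0|^2)$. Since
$\partial_2\vartheta=0$, we have $\Lc\vartheta=L\vartheta=O(\epsilon)$ in $O$.
For small $\epsilon$, Lemma \ref{l.mp} applies to $\psi-\vartheta$. Therefore
\begin{equation}\label{hopf}
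M_{11}\ge\epsilon\,(\rho^2-|\bar x-\bar x_0|^2)\quad\text{in }O\cap\Omega.
\end{equation}

\Step4 \emph{Blow-up.} By Lemma \ref{l.sqrt}, $M_{12}$ tends to zero on
$\partial\Omega$ near $0$, and $M_{11}$ tends to zero at $0$. Since
$LM_{12}=-Q_{12}$ and $\Omega$ is convex, the usual barrier gives
$|M_{12}|\le C\,{\rm dist}(\cdot,\partial\Omega)$ near $0$. By the interior
gradient estimate,
\[
|\partial_2M_{11}|=|\partial_1M_{12}|\le C\quad\text{in $\Omega$, near }0.
\]
Hence $M_{11}(-te_2)\le Ct$. The Harnack inequality extends the bound
$M_{11}\le C|x|$ to a cone around $-e_2$. Integration along $e_2$ then extends
it to all points of $\Omega$ near $0$.

Along a sequence $r\to0$, the functions $M_{1j}(r\,\cdot)/r$ converge to
$L$-harmonic functions $G_j$ in $\Tc:=\Tc_0$, for $j=1,2$. They satisfy
\[
\partial_2G_1=\partial_1G_2,\qquad0\le G_1\le C|x|,\qquad
|G_2|\le C\,{\rm dist}(\cdot,\partial\Tc).
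\]
If $\Tc$ is a half-space, $G_2$ is linear by reflection and Liouville's
theorem. Otherwise $\Tc$ lies in a wedge of opening less than $\pi$, and
$G_2=0$ by the Phragm\'en--Lindel\"of principle. In both cases
$\partial_2G_1$ is a constant $k$. Then $G_1-kx_2$ is a harmonic function of
$\bar x\in\pi(\Tc)=\R^{d-1}$ with at most linear growth, so $G_1$ is linear. If
$\Tc$ is a half-space, $G_1\ge0$ vanishes on $\partial\Tc$. Otherwise $k=0$,
and $G_1\ge0$ forces $G_1=0$. On the other hand, \eqref{hopf} gives
$G_1\ge2\epsilon\rho^2$ on the half-line $\Tc\cap\{\bar x=\bar x_0\}$, whose
endpoint is on $\partial\Tc$. This contradiction proves \eqref{claim}.

\Step5 By \eqref{claim}, the open sets $U_i$ are pairwise disjoint. A point at
which $\partial\Omega$ has a unique outer normal $\nu$ belongs to $U_i$ if and
only if $\nu\cdot n_i>0$. Such points are dense. Hence for each $i$ there is
$\nu$ with $\nu\cdot n_i>0$ and $\nu\cdot n_j\le0$ for all $j\ne i$. This
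proves (i).

If trades are reversible, then $\nu\cdot n_j=0$ for every $n_j$ not parallel to
$n_i$. Choosing one direction in each opposite pair, we obtain an independent
family. It is a basis because $\Cc$ is bounded, and we take it as the canonical
one. Every $\nu$ as above is then parallel to an axis, so $\Omega$ is a box.

On its face $U_1\subset\{x_1=t\}$ we have $u_1=0$, and $Du_1=0$ by Lemma
\ref{l.sqrt}. The equation $Lu=(Qx)_1$ has the solution $(x_1-t)^2\ell(x)$,
where $\ell$ is a suitable affine function with
$\partial_j\ell=Q_{1j}/A_{11}$ for $j\ne1$. By uniqueness in the Cauchy
problem, $u_1=(x_1-t)^2\ell$ in $\Omega$. As $u_1$ is constant on the opposite
face, $Q_{1j}=0$ for $j\ne1$. The same holds for the other indices. \qed

\section{Corners}\label{s.corner}

We fix a simple vertex and work in the coordinates of Theorem \ref{t.corner}.
Let $v$ be $w$ minus its tangent plane at $z$, and $u:=(u_1,\dots,u_d)=Dv$. In
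the set $\Nc:=\{|u|<\delta_0\}$, for small $\delta_0$, no other constraint is
active, and
\[
\Lc=L+\sum_l\beta_l'\partial_l,\qquad\Lc u_i\to b_i-(Qx)_i,\qquad
Lv=b\cdot x-\tfrac12Q(x,x)\ \text{ in }\Omega.
\]
Recall that $u(x-te_l)=u(x)$ for $x\in Z_l$ and $t\ge0$. Set
$\psi_i:=1/(M^{-1})_{ii}=\min\{M(\xi,\xi):\xi_i=1\}$. By \eqref{super} and
Lemma \ref{l.sqrt}, $\Lc\psi_i\preceq-c$ in $\Nc\setminus Z_i$ if $\delta_0$ is
small.

Until Section \ref{s.criterion}, the vertex is nondegenerate. By Lemma
\ref{l.basic}(iii), $\Nc\cap\{f\le a\}$ shrinks to $0$ with $\delta_0$. So we
may assume that $\Lc u_i\succeq c_0>0$ in $\Nc$. By \eqref{sub}, there is
$\Lambda_0>0$ such that
\[
m_i:=M_{ii}+\Lambda_0u_i\quad\text{satisfies}\quad\Lc m_i\succeq0\ \text{ in }\Nc.
\]
All the sizes $s$ and $r$ below are small.

\subsection{The Hessian is comparable to its diagonal}

\begin{Lemma}\label{l.diag}
After decreasing $\delta_0$, there is $K_0$ such that $K_0\psi_i\succeq m_i$ on
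$\ov\Nc$. In particular $M\ge(K_0d)^{-1}{\rm diag}(M_{ii})$ in $\Nc\cap\Omega$.
\end{Lemma}

\begin{proof}
Let $|u(x^0)|\le\delta_0/2$ and $O:=\{u_i>0,\ |u-u(x^0)|<\delta_0/2\}$.
Consider $\Psi:=K_0\psi_i-m_i+\Lambda|u-u(x^0)|^2$. On $Z_i$ we have
$m_i\preceq0$ by Lemma \ref{l.sqrt}. Hence $\Psi\succeq0$ on $\partial O$ for
large $\Lambda$. Moreover $\Lc\Psi\preceq-cK_0+C\Lambda<0$ for large $K_0$.
Lemma \ref{l.mp} gives the claim at $x^0$. The last assertion follows from
$M(\xi,\xi)\ge\xi_i^2\psi_i$.
\end{proof}

For $O\subset\Nc$, let $\kappa_i(O)\le K_0$ be the least $\kappa\ge1$ such that
$\kappa\psi_i\succeq m_i$ on $\ov O$. Since
$\psi_i\le M_{ii}-M_{ij}^2/M_{jj}$, we have
\begin{equation}\label{offdiag}
M_{ij}^2\preceq(\kappa_i(O)-1)\,M_{ii}M_{jj}\quad\text{on }\ov O,\qquad j\ne i.
\end{equation}

\subsection{Decay of the off-diagonal entries}

The next lemma will be used in two different geometries, so we isolate its
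hypotheses. We state them for the index $1$. Open sets
$O_1\subset O_2\subset O_3\subset\Nc$ form a \emph{window of size $s$}, with
constants $\Gamma$, $c(\cdot)$ and resolution $\tau_*$, if the following hold.
\begin{itemize}
\item[(W1)] $u_1\le\Gamma s^2$ on $O_3$. There is a family $\eta\ge0$ with
$\eta\preceq0$ on $\ov O_1$, $\eta\succeq s^2$ on $\partial O_2$, and
$\Lc\eta\preceq\Gamma$ in $O_2\setminus Z_1$.
\item[(W2)] $O_1$ contains a ball $B$ of radius $s/\Gamma$, centered on
$\partial Z_1$, whose closure meets no other $Z_j$. For each $j\neq1$ there is
$s_j\ge s$ with $s_j/\Gamma\le M_{jj}\le\Gamma s_j$ in $B\cap\Omega$.
\item[(W3)] For $\tau\in[\tau_*,1]$, on $\ov O_2\cap\{u_1\ge\tau s^2\}$, we
have $\psi_1\succeq c(\tau)s$ and $\Psi\succeq c(\tau)\inf_{B'}\Psi_*$. Here
$\Psi\succeq0$ on $\ov O_3$ is any supersolution in $O_3\setminus Z_1$, and
$B'\subset B\cap\{u_1\ge\tau s^2\}$ is any ball of radius $\tau s$.
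\end{itemize}
By Lemma \ref{l.sqrt}, $u_1$ solves in $B$ the classical obstacle problem
$Lu_1=(b_1-(Qx)_1)\1_{\{u_1>0\}}$. The standard growth and nondegeneracy
estimates \cite{psu} give
\begin{equation}\label{classical}
|Du_1|\le Cs\ \text{ in }\tfrac12B,\qquad\sup_{\frac14B}u_1\ge cs^2.
\end{equation}

\begin{Lemma}\label{l.decay}
There are $\tau_*,\theta\in(0,1)$ and $C$, depending only on $\Gamma$,
$c(\cdot)$ and the data, such that every window of resolution $\tau_*$
satisfies
\[
\kappa_1(O_1)-1\le\max\big\{(1-\theta)(\kappa_1(O_3)-1),\ Cs\big\}.
\]
\end{Lemma}

\begin{proof}
\Step1 \emph{Comparison near $Z_1$.} Let $O\subset O_2$ be open, and let
$\eta\ge0$ satisfy $\eta\succeq s^2$ on $\partial O$ and
$\Lc\eta\preceq\Gamma'$ in $O\setminus Z_1$. Put $\tau_0:=c_0/(4\Gamma')$. Let
$\Psi$ be a supersolution in $O\setminus Z_1$ and $\Phi$ a family such that, on
$\ov O$,
\[
\Psi\succeq0,\qquad\Psi\succeq1\text{ where }u_1\ge\tau_0s^2,\qquad
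\Phi\preceq1,\qquad\Phi\preceq0\text{ on }Z_1.
\]
Assume also that $\Lc\Phi\succeq-s^{-2}$ in $O\setminus Z_1$. We claim that
$\Psi\succeq c_1\Phi$ at the points of $\ov O$ where $\eta\preceq0$, with
$c_1:=\min\{1/2,\Gamma'/2\}$. Indeed, in $O\cap\{0<u_1<\tau_0s^2\}$ consider
\[
\Psi-c_1\Phi-\frac{u_1-2\tau_0\eta}{2\tau_0s^2}.
\]
It is $\succeq0$ on $Z_1$. It is $\succeq\frac12-c_1$ on $\{u_1=\tau_0s^2\}$
and on $\partial O$. Its image under $\Lc$ is $\preceq(c_1-\Gamma')s^{-2}<0$.
So Lemma \ref{l.mp} applies. Outside this set the claim is obvious.

\Step2 \emph{A gain near the open face.} Let $\kappa:=\kappa_1(O_3)$ and
$j\ne1$. Set $\mu_j:=C\big(\sqrt{(\kappa-1)ss_j}+s^2\big)$. By \eqref{offdiag},
(W1), (W2) and Lemma \ref{l.sqrt}, $|M_{1j}|\preceq\mu_j$ on $\ov B$ and
$|M_{1j}|\preceq0$ on $Z_1$. Also $|LM_{1j}|\le\mu_j/s^2$ in $B\cap\Omega$. We
apply Step 1 in $O=B$, with $\Phi=\pm M_{1j}/\mu_j$, with $\Psi=C\psi_1/s$,
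which is allowed by (W3), and with a radial $\eta$ vanishing on $\frac12B$.
No drift is present in $B\setminus Z_1$. We obtain
$|M_{1j}|\le C\mu_j\psi_1/s$ in $\frac12B\cap\Omega$.

The difference $M_{11}-\psi_1$ is the quadratic form of the inverse of
$(M_{jl})_{j,l\ne1}$, evaluated at $(M_{1j})_{j\ne1}$. By Lemma \ref{l.diag}
and (W2),
\[
M_{11}-\psi_1\le C\sum_{j\ne1}\frac{M_{1j}^2}{M_{jj}}
\le C\,(\kappa-1+s^2)\,\frac{\psi_1^2}{s}\quad\text{in }\tfrac12B\cap\Omega.
\]
By \eqref{classical}, for small $\tau$ there is a ball $B'\subset\frac12B$ of
radius $c\tau s$ on which $\tau s^2\le u_1\le3\tau s^2$. On $B'$ we have
$\psi_1\le C\sqrt\tau\,s$. We fix $\tau$ so small that
$M_{11}-\psi_1\le\frac12(\kappa-1+s^2)\psi_1$ on $B'$. We then take $\tau_*$
smaller than $c\tau$ and than the two values of $\tau_0$ used in this proof.
By (W3),
\[
\Psi:=\kappa\psi_1-m_1\ge c(\kappa-1)s-Cs^2\quad\text{on }B'.
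\]

\Step3 If $\kappa-1\le C's$, there is nothing to prove. Otherwise, for $C'$
large, $\Psi\ge c(\kappa-1)s$ on $B'$. Now $\Psi\succeq0$ on $\ov O_3$, and
$\Psi$ is a supersolution in $O_3\setminus Z_1$. By (W3),
$\Psi\succeq c(\kappa-1)s$ on $\ov O_2\cap\{u_1\ge\tau_*s^2\}$. Step 1 in
$O=O_2$, with $\Phi=m_1/(Cs)$, gives $\Psi\succeq\theta(\kappa-1)m_1$ on
$\ov O_1$, for some $\theta\in(0,1)$. Hence
\[
\kappa_1(O_1)\le\frac{\kappa}{1+\theta(\kappa-1)}\le1+(1-\theta)(\kappa-1).
\qedhere
\]
\end{proof}

\subsection{Blow-up at the vertex}

We shall need the following form of nondegeneracy.

\begin{Lemma}\label{l.zero}
Let $J\subset\{2,\dots,d\}$, $0<\sigma\le s$, and $x,y^0\in\R^d$. Suppose that
the box
\[
R:=\{y:\ |y_l-x_l|<2s\text{ for }l\in J,\ \ |y_j-y^0_j|<\sigma
\text{ for }j\notin J\}
\]
lies in $\Nc$ and meets no $Z_j$ with $j\notin J\cup\{1\}$. Suppose also that
$y_l<x_l+s$ on $R\cap Z_l$ for $l\in J$. There is $c_2>0$, depending only on
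the data, such that if $u_1\le c_2\sigma^2$ on $R$, then $u_1(y)=0$ whenever
$y_j=y_j^0$ for $j\notin J$ and $|y_l-x_l|\le s$ for $l\in J$.
\end{Lemma}

\begin{proof}
Let $\eta:=\sum_{j\notin J}(y_j-y_j^0)^2
+s^{-1}\sum_{l\in J}((|y_l-x_l|-s)^+)^3$. For $l\in J$ we have
$\partial_l\eta\le0$ near $Z_l$, so $\Lc\eta\preceq C$ in $R\setminus Z_1$.
Also $\eta\ge\sigma^2$ on $\partial R$. Apply Lemma \ref{l.mp} to
$c_2\eta-u_1$ in $R\setminus Z_1$, with $c_2C<c_0$.
\end{proof}

Since $Z_i$ is closed and invariant under negative translations along $e_i$,
it has the form $\{x_i\le g_i(\hat x_i)\}$.

\begin{Proposition}\label{p.blowup}
The expansion \eqref{expansion} holds, and $g_i(\hat x_i)=o(|\hat x_i|)$ as
$\hat x_i\to0$.
\end{Proposition}

\begin{proof}
Let $P:=u/s^2$ and $O_k:=\{\max_jP_j<k+1\}$. We first show that these sets form
a window, with any resolution.

\Step1 By Lemma \ref{l.sqrt}, $|M|\preceq Cs$ on $\{\max_jP_j<5\}$. Hence
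$|\Lc\theta(P)|\preceq C\|\theta\|_{C^2}s^{-2}$ there, while
$\Lc P_j\succeq c_0s^{-2}$. This gives (W1), with
$\eta:=s^2\sum_j((P_j-2)^+)^3$.

\Step2 We claim that
\begin{equation}\label{interior}
c\tau^2sI_d\le M\le CsI_d\quad\text{where }\tau\le P_j\le4\text{ for all }j.
\end{equation}
Such a point is the center of a ball of radius $\rho=c\tau s$ contained in
$\Omega\cap\{\max_jP_j<5\}$. Since $Lu_j\ge c_0$, we have $|Du_j|\ge c\rho$
somewhere in the half ball. As $|Du_j|^2\le CsM_{jj}$, we get
$M_{jj}\ge c\tau^2s$ at that point. The Harnack inequality for
$LM_{jj}=-Q_{jj}$ carries this bound to the center, with an error $C\rho^2$
which is negligible for small $s$. Lemma \ref{l.diag} then gives
\eqref{interior}.

\Step3 Let $\Psi$ be as in (W3), and suppose that $\Psi_*\ge\mu>0$ on a ball of
radius $\tau s$ on which $\min(\tau,\frac12)\le P_j\le3$ for all $j$. For
$1\le j\le d$, define
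\[
\Sigma_j(\sigma):=\{P_1\ge\sigma,\ \ P_l\ge\sigma\text{ for }l>j,\ \
\max_lP_l\le4-\sigma\}.
\]
By \eqref{interior}, the preimage of a segment joining two values of $P$ on
$\Sigma_1(\sigma)$ is a curve of length at most $C(\sigma)s$. It stays at
distance at least $c\sigma s$ from $\partial(\Omega\cap O_3)$. The weak Harnack
inequality thus gives $\Psi\succeq c(\sigma,\tau)\mu$ on $\Sigma_1(\sigma)$.

We now remove the conditions $P_l\ge\sigma$ one at a time. Fix $\epsilon>0$ so
small that $\Lc(P_j-\epsilon|P-P^0|^2)\succeq c_0/(2s^2)$ on $O_3$, for all
$P^0\in[0,4]^d$. Let $\sigma':=\epsilon\sigma^2/8$, and suppose that
$\Psi\succeq\mu'>0$ on $\Sigma_{j-1}(\sigma')$. Take $x^0\in\Sigma_j(\sigma)$
with $P_j(x^0)<\sigma'$, and put $P^0:=P(x^0)$. Lemma \ref{l.mp} applies to
\[
\Psi-\frac{\mu'}{2\sigma'}\big(P_j+\sigma'-\epsilon|P-P^0|^2\big)
\quad\text{in}\quad\{|P-P^0|<\sigma/2,\ P_j<\sigma'\}.
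\]
Indeed the bracket is nonpositive on the spherical part of the boundary, and
the rest of the boundary lies in $\Sigma_{j-1}(\sigma')$. Hence
$\Psi\succeq\mu'/2$ on $\Sigma_j(\sigma)$. By induction,
$\Psi\succeq c(\tau)\mu$ on $\Sigma_d(\tau)$, which contains
$\ov O_2\cap\{P_1\ge\tau\}$.

Taking $\Psi=\psi_1$ and using \eqref{interior}, we get
$\psi_1\succeq c(\tau)s$ on this set. The same holds for the other indices. Let
$B$ be a ball of radius $cs$, centered at a point of $\ov\Omega$ where
$P=(0,1,\dots,1)$. Then (W2) holds with $s_j=s$, and (W3) holds as well.

\Step4 The set $O_3$ at size $s$ is the set $O_1$ at size $\sqrt2s$. Iterating
Lemma \ref{l.decay}, we get $\kappa_i(O_1)\le1+Cs^\alpha$ for some $\alpha>0$.
By Lemma \ref{l.sqrt}, $\sqrt{|u|}$ is Lipschitz, so $|u|\le C|x|^2$ and
$|M|\le C|x|$. By \eqref{offdiag}, $|M_{ij}|\le C|x|^{1+\alpha/2}$ a.e.\ for
$i\ne j$.

Thus every $C^1_{loc}$ limit point of $r^{-3}v(r\,\cdot)$, as $r\to0$, has the
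form $\sum_iv_i(x_i)$. Each $v_i$ is convex, vanishes on $(-\infty,0]$, and
satisfies $v_i''\le K\sqrt{v_i'}$. By \eqref{interior}, the point $x(t)$ at
which $u=(t,\dots,t)$ satisfies $|x'(t)|\le Ct^{-1/2}$, hence
$|x(t)|\le C\sqrt t$. So no $v_i$ is identically zero, and
$\{v_i'>0\}=(t_i,\infty)$ with $0\le t_i<\infty$. On the product of these
half-lines, $\frac12\sum_iA_{ii}v_i''=b\cdot x$. Since $v_i''(t_i+)=0$, this
gives $\frac12A_{ii}v_i''=b_i(x_i-t_i)$ and $\sum_ib_it_i=0$. Hence all the
$t_i$ vanish, and \eqref{expansion} follows.

We have also shown that $u_i=b_i(x_i^+)^2/A_{ii}+o(|x|^2)$. Fix
$\epsilon\in(0,1)$ and let $r$ be small. Then
$Z_i\cap\Box_{2r}\subset\{x_i<\epsilon r\}$ for all $i$. Lemma \ref{l.zero},
with $x=0$, $s=r$, $\sigma=\epsilon r$ and $J=\{2,\dots,d\}$, shows that
$u_1=0$ on $\Box_r\cap\{x_1=-\epsilon r\}$. The same holds for the other
indices, so $|g_i|\le\epsilon r$ over $\Box_r$.
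\end{proof}

\subsection{Flatness implies regularity}

Let $\Lambda:=8d$. Given $\eps'>0$, Proposition \ref{p.blowup} provides
arbitrarily small $r$ such that
\begin{equation}\label{start}
|g_i|\le\eps'r\quad\text{over }\Box_{3\Lambda r},\text{ for all }i.
\end{equation}
Let $\Omega^+:=\{x\in\Box_r:\ x_i\ge g_i(\hat x_i)\text{ for all }i\}$. We say
that $x\in\Omega^+$ is \emph{flat at scale $s$} if the oscillation of $g_i$
over $\Box_s(x)$ is at most $\eps s$, for every $i$ such that $Z_i$ meets
$\ov\Box_s(x)$. The small constant $\eps$ is chosen below, independently of $r$
and $\eps'$. Integrating the estimate of Lemma \ref{l.sqrt} along $e_j$, we
note that
\begin{equation}\label{upper}
u_j(y)\le C\big((y_j-g_j(\hat y_j))^+\big)^2.
\end{equation}

\begin{Lemma}\label{l.flat}
There are $\alpha,C>0$ such that the following holds for small $\eps$. Let
$s\le r$, let $x\in\Omega^+$ be flat at all scales in $[s,2\Lambda r]$, and let
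$Z_i$ meet $\ov\Box_s(x)$. Then $\kappa_i(\Box_{2s}(x))\le1+C(s/r)^\alpha$.
\end{Lemma}

\begin{proof}
Take $i=1$. The hypotheses persist when $s$ is increased. By Lemma
\ref{l.decay}, it therefore suffices to show that $O_1:=\Box_{2s}(x)$,
$O_2:=\Box_{4s}(x)$, $O_3:=\Box_{\Lambda s}(x)$ form a window, whose constants
do not depend on $\eps$ and whose resolution tends to zero with $\eps$.

Let $t:=g_1(\hat x_1)$. In $O_3$, flatness gives
\[
|g_1-t|\le\eps\Lambda s,\qquad|t-x_1|\le s+\eps\Lambda s,\qquad
Z_l\subset\{y_l\le x_l+\eps\Lambda s\}\quad\text{for all }l.
\]
With \eqref{upper}, this gives (W1) for
$\eta:=s^{-1}\sum_j((|y_j-x_j|-2s)^+)^3$. Let $q$ be the point of the graph of
$g_1$ with $q_l=x_l+s$ for $l\ne1$, and let $B$ be the ball of radius $s/2$
around $q$. Its closure meets no other $Z_j$.

Let $\sigma\in(0,1)$ and $\eps\Lambda<\sigma/8$. The box
\[
R_\sigma:=\{t+\sigma s/2<y_1<x_1+5s,\ \ |y_l-q_l|<3s/4\text{ for }l\ne1\}
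\]
lies in $\Omega\cap O_3$, at distance at least $c\sigma s$ from its boundary.
Let $\Psi$ be as in (W3), with $\Psi_*\ge\mu>0$ on a ball of radius $\sigma s$
in $R_\sigma$. The weak Harnack inequality gives $\Psi\succeq c(\sigma)\mu$ on
$\ov R_\sigma$. Given $y^0\in\ov O_2$ with $y_1^0\ge t+\sigma s$, put
\[
\omega(y):=\frac{4(y_1-y_1^0)^2}{\sigma^2s^2}
+\frac{|\hat y_1-\hat q_1|^2}{36\,d\,s^2},\qquad
\vartheta:=e^{-k\omega}-e^{-k}.
\]
The ellipsoid $\{\omega<1\}$ lies in $O_3\setminus Z_1$, and
$\omega(y^0)\le25/36$. The set $\{\omega\le1/(100d)\}$ lies in $R_\sigma$. For
$k=k(\sigma)$ large, $L\vartheta>0$ on $\{1/(100d)\le\omega\le1\}$. Moreover
$\partial_l\vartheta\ge0$ near $Z_l$ for $l\ne1$, because $y_l<q_l$ there. By
Lemma \ref{l.mp}, $\Psi\succeq c(\sigma)\mu\vartheta$ in the ellipsoid. Hence
\begin{equation}\label{harnack}
\Psi\succeq c(\sigma)\mu\quad\text{on }\ov O_2\cap\{y_1\ge t+\sigma s\}.
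\end{equation}

By \eqref{classical}, $u_1\ge cs^2$ at some point of $\frac14B$. Moving from it
to $Z_1$ along $-e_1$, we find a point where $u_1\ge cs^2$ and
$M_{11}=\partial_1u_1\ge cs$. By the Harnack inequality and Lemma \ref{l.diag},
$\psi_1\ge cs$ on a ball of radius $cs$ around that point. So \eqref{harnack}
holds for $\Psi=\psi_1$ with $\mu=cs$. By \eqref{upper}, $u_1\ge\tau s^2$
implies $y_1\ge t+c\sqrt\tau s$ when $\eps$ is small in terms of $\tau$. This
proves (W3).

Finally, for $j\ne1$, let $s_j:=\max\{s,\,x_j-g_j(\hat x_j)\}\le2r$. On $B$ we
have $y_j\ge g_j(\hat x_j)+s_j/2$. The lower bound just proved, used with the
index $j$ and the size $s_j$, gives $M_{jj}\ge\psi_j\ge cs_j$ in $B\cap\Omega$.
The bound $M_{jj}\le Cs_j$ follows from \eqref{upper} and Lemma \ref{l.sqrt}.
This is (W2).
\end{proof}

We shall use the regularity theorem for flat free boundaries in the classical
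obstacle problem, due to Caffarelli \cite{ca} and Kinderlehrer \& Nirenberg
\cite{kn}; see also \cite[Chapters 4 and 6]{psu}.

\begin{quote}
(O) Given $\Gamma$, there are $\eps_1,C>0$ with the following property. Let
$0\le U\le\Gamma$ solve $LU=\ell\,\1_{\{U>0\}}$ in $\Box_1$, where $\ell$ is
affine and $1/\Gamma\le\ell\le\Gamma$. Suppose that
$\{y_1\le t-\eps_1\}\subset\{U=0\}\subset\{y_1\le t+\eps_1\}$ in $\Box_1$, for
some $|t|\le1/8$. Then in $\Box_{1/2}$ we have
$\{U=0\}=\{y_1\le G(\hat y_1)\}$, with $\|G\|_{C^2}\le C$ and
$CU\ge((y_1-G)^+)^2$.
\end{quote}

\noindent{\bf Proof of Theorem \ref{t.corner}.} We fix $\eps$ so small that
Lemma \ref{l.flat} holds and that $\Lambda\eps$ is small compared with
$\eps_1$.

\Step1 \emph{Improvement of flatness.} Let $x\in\Omega^+$ be flat at all
scales in $[s,2\Lambda r]$, with $s/r$ small. Put
\[
\delta:=(s/r)^{\alpha/2},\qquad\rho:=\delta^{1/4}s,\qquad
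\gamma:=\alpha/(8+\alpha),
\]
so that $\delta^{1/4}=(\rho/r)^\gamma$. We claim that, if $Z_i$ meets
$\ov\Box_\rho(x)$, there is an affine function $\ell_\rho$ with
\begin{equation}\label{improve}
|g_i-\ell_\rho|\le C\rho\,(\rho/r)^\gamma\quad\text{over }\Box_\rho(x).
\end{equation}
Take $i=1$, and let $J$ be the set of $l\ne1$ such that $Z_l$ meets
$\Box_{4s}(x)$. In this cube $M_{11}\preceq Cs$ and $M_{ll}\preceq Cs$ for
$l\in J$. By Lemma \ref{l.flat} at the size $2s$ and by \eqref{offdiag},
$|\partial_lu_1|\le C\delta s$ for $l\in J$. Let $y^\sharp$ be the point $y$
with $y_l$ replaced by $x_l+2s$ for all $l\in J$. Then
\begin{equation}\label{indep}
|u_1(y)-u_1(y^\sharp)|\le C\delta s^2\quad\text{for }y\in\Box_{3s}(x).
\end{equation}
The cube $\Box_s(x^\sharp)$ meets no $Z_l$ with $l\ne1$. So $u_1$ solves the
classical obstacle problem there, and (O) applies after rescaling. Let $G(y)$
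be the height of this free boundary over $y^\sharp$. It does not depend on
$y_1$ nor on the $y_l$ with $l\in J$, and $|DG|+s|D^2G|\le C$.

Let $y\in\Box_{s/4}(x)$ and let $C'$ be large. If
$y_1\ge G(y)+C'\sqrt\delta\,s$, then $u_1(y)>0$ by (O) and \eqref{indep}.
Suppose that $y_1\le G(y)-C'\sqrt\delta\,s$. Consider the box $R$ of Lemma
\ref{l.zero}, with $y^0=y$ and $\sigma=cC'\sqrt\delta\,s$. As $G$ is Lipschitz,
the image of $R$ under $\sharp$ lies in $Z_1$. By \eqref{indep},
$u_1\le C\delta s^2\le c_2\sigma^2$ on $R$, and so $u_1(y)=0$. Thus
$|g_1-G|\le C'\sqrt\delta\,s$. On $\Box_\rho(x)$, $G$ is within $C\rho^2/s$ of
an affine function. Since $\rho^2/s=\sqrt\delta\,s=\delta^{1/4}\rho$, we obtain
\eqref{improve}.

\Step2 \emph{Every $x\in\Omega^+$ is flat at all scales below $2\Lambda r$.}
Let $\rho_0:=\theta_0r$, with $\theta_0$ small. If $2\eps'\le\eps\theta_0$,
then \eqref{start} gives flatness at all scales in $[\rho_0,2\Lambda r]$.
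Suppose that flatness holds at all scales from $2\rho$ on, for some
$\rho\le\rho_0$, and that $Z_i$ meets $\ov\Box_\rho(x)$. Step 1 gives
\eqref{improve} at every scale in $[\rho,\rho_0]$, because the corresponding
$s$ exceeds $2\rho$. Comparing consecutive dyadic scales and summing, we get
$|D\ell_\rho-D\ell_{\rho_0}|\le C\theta_0^\gamma$. By \eqref{start},
$|D\ell_{\rho_0}|\le C(\theta_0^\gamma+\eps'/\theta_0)$. So the oscillation of
$g_i$ over $\Box_\rho(x)$ is at most $C(\theta_0^\gamma+\eps'/\theta_0)\rho$.
We choose first $\theta_0$ and then $\eps'$ so that this is less than
$\eps\rho$. The claim follows by induction. In particular \eqref{improve} holds
for all $x\in\Omega^+$ and all $\rho\le\rho_0$.

\Step3 \emph{Conclusion.} Let $x\in\Box_{r/2}$ lie on the graph of $g_1$. Among
the points $y$ with $u(y)=u(x)$ that are obtained from $x$ by increasing
coordinates whose constraints are active, let $x'$ maximize $\sum_ly_l$. It
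exists by \eqref{start}, since these points form a closed convex set. By
maximality $x'\in\Omega^+$. Decreasing the other moved coordinates does not
change $u$, so $x_1'=x_1$.

Given a small $\rho$, let $J:=\{l:x_l'-x_l>4\rho\}$. For $y\in\Box_\rho(x)$,
let $y'$ be the point $y$ with $y_l$ replaced by $x_l'-2\rho$ for all $l\in J$.
Then $y'\in\Box_{5\rho}(x')$. By flatness at $x'$, we have $y'\in Z_l$ for all
$l\in J$, and therefore $u(y)=u(y')$. Hence \eqref{improve} at $x'$ shows that
$g_1$ is within $C\rho(\rho/r)^\gamma$ of an affine function over
$\Box_\rho(x)$. By Campanato's characterization, $g_1$ is $C^{1,\gamma}$ near
$0$, and so are the other $g_i$.

By Proposition \ref{p.blowup}, $g_i(0)=0$ and $Dg_i(0)=0$. So
$x\mapsto(x_i-g_i(\hat x_i))_i$ is a local $C^{1,\gamma}$ diffeomorphism which
maps $\Omega$ to an orthant. In the interior of $Z_j$ the function $u$ does not
depend on $x_j$. Hence $\partial_jg_i=0$ on $\partial Z_i\cap{\rm int}\,Z_j$,
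and by continuity on $\partial Z_i\cap Z_j$. \qed

\subsection{The nondegeneracy criterion}\label{s.criterion}

\noindent{\bf Proof of Proposition \ref{p.nondeg}.} Take $i=1$ and suppose that
$b_1=0$. Let $\ell:=(Qx)_1$. In $\Nc$ we have $\Lc u_1\to-\ell$ and
$\Lc\ell=\sum_l\beta_l'Q_{1l}\ge0$. By Lemma \ref{l.basic}(ii), $\ell$ is
bounded above on $\Nc$. We apply Lemma \ref{l.mp} three times, decreasing
$\delta_0$ after each use. For $|u(x^0)|<\delta_0/2$, we write
$\eta:=|u-u(x^0)|^2$ and $O:=\{\eta<\delta_0^2/4\}$.

First, let $\ell(x^0)>\theta>0$. In $O\cap\{\ell>\theta\}$, use
$u_1+\epsilon\eta-\epsilon'(\ell-\theta)$, with
$\epsilon'\ll\epsilon\ll\theta$. This gives $u_1(x^0)>0$. So $Z_1$ does not
meet $\Nc\cap\{\ell>0\}$, and $\Lc\psi_1\preceq-c$ in this set.

Next, in $O\cap\{\ell>0\}$, use $\psi_1+\epsilon\eta-\epsilon'\ell$, with
$\epsilon'\ll\epsilon\ll1$. This gives $M_{11}\succeq\epsilon'\ell$.
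Integrating along $e_1$, we find $r_0,c_3>0$ such that $u_1\ge c_3\ell^2$ on
$\ov\Nc\cap\{0\le\ell\le r_0\}$.

Finally, in $\Nc\cap\{|\ell|<r\}$, use
\[
\Psi:=u_1-\tfrac14c_3(\ell+r)^2+\epsilon|u|^2.
\]
We have $\Lc\Psi\preceq r-\frac14c_3A(D\ell,D\ell)+C\epsilon$, which is
negative for small $\epsilon$ and $r$. Also $\Psi\succeq0$ on
$\{\ell=\pm r\}$, and on $\partial\Nc$ if $c_3r^2\le\epsilon\delta_0^2$. Hence
$0=u_1(0)\ge c_3r^2/4$, a contradiction. \qed

\end{document}
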